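\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ass}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\lag}{\mathsf{L}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\hth}{\hat{\theta}}
\newcommand{\hb}{\hat{b}}
\newcommand{\hw}{\hat{w}}
\newcommand{\ep}{\varepsilon}

\title{Self-tuning regulation with unknown gain in coloured noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{ARMAX model, extended least squares, observed information, Schwarz's criterion, self-tuning regulator.}

\begin{document}

\begin{abstract}
We study the minimum-variance self-tuning regulator for an ARMAX plant whose input gain is unknown in size and sign. The extended least-squares estimate is used as it is, without projection, weighting or added excitation. Under the usual minimum-phase and positive-real conditions, and for a class of noise densities including the Gaussian, we prove that the closed loop is almost surely stable and optimal, with polylogarithmic regret. The orders may be overestimated. The result covers regulation, bounded references generated by polynomial systems, and all bounded stationary ergodic references. The proof uses the log-determinant of the random observed information, in which the gain is separated from the other parameters. We also show that the gain estimate can be inconsistent with probability one, so that the recent solution for white noise cannot extend along the same lines.
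\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the stability of least-squares self-tuning control when the input gain is unknown and the noise is coloured. The regulator of {\AA}str\"om and Wittenmark \cite{AW} estimates the plant recursively and, at each step, applies the input which would be optimal if the estimate were exact. Computing this input requires a division by the estimated gain. Nothing in the algorithm keeps the divisor away from zero, and one very small value may produce an input large enough to ruin the long-run average cost.

The convergence theory has a long history. Ljung \cite{Lju} identified the positive-real condition on the noise polynomial. Goodwin, Ramadge and Caines \cite{GRC} proved stability and optimality for stochastic-gradient estimates. For least squares and white Gaussian noise, Kumar \cite{Kum} did so outside a null set of plants. Guo and Chen \cite{GC} treated extended least squares (ELS) for general minimum-phase ARMAX plants satisfying the positive-real condition. They require that either the gain is known, or its estimate is modified whenever it becomes too small. Rates were studied further in \cite{Guo95}, and weighted least squares in \cite{Guo96}. Meyn and Caines \cite{MC} observed that the estimated gain is almost surely non-zero for continuously distributed noise, but this says nothing about its size.

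Recently Liu \cite{Liu} removed the modification for ordinary least squares and martingale-difference noise, for every bounded reference. His proof shows that the gain estimate is consistent. To our knowledge, it has remained open whether the modification can be removed in coloured noise, even for regulation to zero.

Our main result, Theorem \ref{main}, answers this question affirmatively: the unmodified ELS regulator is stable and optimal, and its regret is bounded by a power of $\log n$. Theorem \ref{incons} shows that consistency of the gain estimate is false in this setting. We therefore allow the estimate to approach zero infinitely often, and prove that the resulting inputs are harmless.

The viewpoint resembles that of the quasi-Bayesian information criterion of Eguchi and Masuda \cite{EM}. In expanding the marginal quasi-likelihood, they keep the log-determinant of the observed information as a random quantity, which dispenses with ergodicity. When parameters are learnt at different rates, they treat the blocks one after another. Both features have analogues here, since stability is not known in advance and the gain may be learnt far more slowly than the other coefficients. The full determinant limits the number of steps at which the signals can grow quickly. The factor belonging to the gain increases with every large input, and it can cross a given level only once. This last fact makes a polynomial-type tail estimate for the input summable in time.

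Several tools are borrowed. The energy estimate of Lemma \ref{energy} is classical \cite{LW86,GC}. Counting steps by a determinant is familiar from linear bandits \cite{LS}. Ascending chains of ideals were used for observability of polynomial systems by Sontag \cite{Son}. Lemma \ref{relative} combines the Remez inequality \cite{BG} with the stopping argument of John and Nirenberg \cite{JN}.

The remaining sections are arranged as follows. Section \ref{pre} introduces the algorithm and its observed information. Section \ref{res} states the stability results and their limitations. Section \ref{ex} gives examples, including the inconsistency theorem. Section \ref{pf} collects the proofs.

\section{Preliminaries}\label{pre}

\subsection{The plant and the regulator}

Let $\lag$ be the lag operator. The scalar input $u$ and output $y$ satisfy
\begin{equation}\label{plant}
A(\lag)y_{t+1}=B(\lag)u_t+C(\lag)w_{t+1},\qquad t\ge0,
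\end{equation}
where
\[
A(z)=1-\sum_{i=1}^{p}a_iz^i,\qquad B(z)=\sum_{i=1}^{q}b_iz^{i-1},\qquad C(z)=1+\sum_{i=1}^{r}c_iz^i .
\]
The integers $p,r\ge0$ and $q\ge1$ are known upper bounds for the orders, and $d:=p+q+r$. The parameter $\theta=(b_1,\dots,b_q,a_1,\dots,a_p,c_1,\dots,c_r)'$ is unknown, and $b:=b_1$ is the \emph{gain}. We put $\F_t=\sigma(w_1,\dots,w_t)$. All initial values are arbitrary constants.

The regressor is $\varphi_t=(u_t,\psi_t')'$, with
\[
\psi_t=(u_{t-1},\dots,u_{t-q+1},\ y_t,\dots,y_{t-p+1},\ \hw_t,\dots,\hw_{t-r+1})'.
\]
Empty blocks are ignored. Starting from a positive definite $\Gamma_0$ and a vector $\hth_0$ with non-zero first component, the ELS recursion is
\begin{equation}\label{els}
\Gamma_{t+1}=\Gamma_t+\varphi_t\varphi_t',\qquad
\hth_{t+1}=\hth_t+\Gamma_{t+1}^{-1}\varphi_t(y_{t+1}-\hth_t'\varphi_t),\qquad
\hw_{t+1}=y_{t+1}-\hth_{t+1}'\varphi_t .
\end{equation}
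Given a bounded non-random reference $(y_t^*)$, the input $u_t$ is the solution of
\begin{equation}\label{ce}
\hth_t'\varphi_t=y^*_{t+1}.
\end{equation}
Solving \eqref{ce} requires division by the first component $\hb_t$ of $\hth_t$. The excess tracking error and the \emph{regret} are
\[
x_t=y_{t+1}-y^*_{t+1}-w_{t+1},\qquad R_n=\sum_{t=0}^{n-1}x_t^2 .
\]
By \eqref{plant}, $x_t$ is $\F_t$-measurable.

\subsection{Marginal quasi-likelihood}

Write $|v|^2_\Gamma=v'\Gamma v$, and put $\gamma_t=\varphi_t'\Gamma_{t+1}^{-1}\varphi_t\in[0,1)$. Then
\begin{equation}\label{gam}
\frac1{1-\gamma_t}=1+\varphi_t'\Gamma_t^{-1}\varphi_t=\frac{\det\Gamma_{t+1}}{\det\Gamma_t},
\qquad\text{so}\qquad \sum_{t<n}\gamma_t\le\log\frac{\det\Gamma_n}{\det\Gamma_0}.
\end{equation}
Consider the Gaussian quasi-log likelihood $\mathbb{H}_n(\vartheta)=-\frac12\sum_{t<n}(y_{t+1}-\vartheta'\varphi_t)^2$. Completing the square one observation at a time gives, for every $\vartheta\in\R^d$,
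\begin{equation}\label{square}
-2\mathbb{H}_n(\vartheta)+|\vartheta-\hth_0|^2_{\Gamma_0}
=\sum_{t<n}(1-\gamma_t)(y_{t+1}-\hth_t'\varphi_t)^2+|\vartheta-\hth_n|_{\Gamma_n}^2 .
\end{equation}
For the prior $\pi=N(\hth_0,\Gamma_0^{-1})$, the Schwarz type expansion of \cite{EM} thus takes the exact form
\[
-2\log\int e^{\mathbb{H}_n(\vartheta)}\pi(d\vartheta)
=\sum_{t<n}(1-\gamma_t)(y_{t+1}-\hth_t'\varphi_t)^2+\log\frac{\det\Gamma_n}{\det\Gamma_0}.
\]
Under \eqref{ce}, the first term on the right is a weighted tracking cost, and \eqref{square} will let us bound its excess by the second term. The weights $1-\gamma_t$ are small precisely at the dangerous steps, and our task is to remove them.

\subsection{Stepwise decomposition of the observed information}

We separate the gain from the other parameters. Let $\Pi_t^{-1}$ be the lower right $(d-1)\times(d-1)$ block of $\Gamma_t$. There are a unique $J_t>0$ and a unique vector $k_t$ such that
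\begin{equation}\label{schur}
|\vartheta|^2_{\Gamma_t}=\vartheta_1^2J_t+|\vartheta_2+\vartheta_1k_t|^2_{\Pi_t^{-1}},\qquad \vartheta=(\vartheta_1,\vartheta_2')'\in\R\times\R^{d-1}.
\end{equation}
Hence $\log\det\Gamma_t=\log\det\Pi_t^{-1}+\log J_t$, and $J_t$ is the observed information about the gain. Put
\[
e_t=u_t-k_t'\psi_t,\qquad h_t=\psi_t'\Pi_t\psi_t .
\]
Block inversion gives $\varphi_t'\Gamma_t^{-1}\varphi_t=h_t+e_t^2/J_t$ and, for any choice of the inputs,
\begin{equation}\label{rec}
\begin{gathered}
\Pi_{t+1}=\Pi_t-\frac{\Pi_t\psi_t\psi_t'\Pi_t}{1+h_t},\qquad
k_{t+1}=k_t+\frac{\Pi_t\psi_te_t}{1+h_t},\qquad
J_{t+1}=J_t+\frac{e_t^2}{1+h_t},\\
\Gamma_{t+1}^{-1}\varphi_t=\frac{e_t(1,-k_t')'+J_t(0,\psi_t'\Pi_t)'}{J_t(1+h_t)+e_t^2}.
\end{gathered}
\end{equation}
Define $m_t$ as the last $d-1$ components of $\hth_t$ plus $\hb_tk_t$, so that $\hth_t'\varphi_t=\hb_te_t+m_t'\psi_t$. With $z_t=m_t'\psi_t-y^*_{t+1}$, the closed loop satisfies
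\begin{equation}\label{loop}
e_t=-\frac{z_t}{\hb_t},\qquad
\hb_{t+1}=\hb_t+\frac{e_t}{J_t(1+h_t)+e_t^2}\,(x_t+w_{t+1}).
\end{equation}
If $e_t=0$, then $\hb_{t+1}=\hb_t$. Otherwise $\hb_{t+1}$ is a non-constant affine function of $w_{t+1}$. For independent noise with a density, the regulator is therefore almost surely well defined.

\section{Stability and optimality}\label{res}

\subsection{Assumptions and main result}

\begin{ass}\label{A1}
We have $B(z)\ne0$ for $|z|\le1$, and $|C(z)-1|<1$ for $|z|=1$.
\end{ass}

The second condition is the usual positive-real condition $\mathrm{Re}\,(1/C)>1/2$. We assume neither stability of $A$ nor any coprimeness.

\begin{ass}\label{A2}
The variables $w_1,w_2,\dots$ are i.i.d.\ with mean zero and variance $\sigma^2$, and $\E\exp(|w_1|^{a})<\infty$ for some $a>0$. They have a density $f$ which is positive on an interval $I$ and zero outside it. For some constant $K_f$,
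\[
f(v)\le K_ff(v')\quad\text{whenever } v,v'\in I \text{ and } |v-v'|\le(2+|v|)^{-K_f}.
\]
\end{ass}

\begin{ass}\label{A3}
The bounded reference satisfies one of the following.
\begin{itemize}
\item[(i)] There are polynomial maps $S$ and $S_0$ and a bounded sequence $(\omega_t)$ in a Euclidean space such that $\omega_{t+1}=S(\omega_t)$ and $y^*_{t+1}=S_0(\omega_t)$ for all large $t$.
\item[(ii)] With $Y_t=(y^*_{t+1},\dots,y^*_{t+2-p-q})'$, we have $\lambda_{\min}(\sum_{t=d}^{n-1}Y_tY_t')/(\log n)^K\to\infty$ for every $K$.
\end{itemize}
\end{ass}

Regulation, that is $y^*\equiv0$, falls under (i), which is the difficult case.

\begin{thm}\label{main}
Under Assumptions \ref{A1} to \ref{A3}, there is a non-random $K$ such that the regulator \eqref{els}--\eqref{ce} satisfies
\[
R_n=O\big((\log n)^K\big)\quad\text{a.s.}
\]
Consequently, almost surely,
\[
\limsup_{n\to\infty}\frac1n\sum_{t=1}^n(y_t^2+u_t^2)<\infty,\qquad
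\lim_{n\to\infty}\frac1n\sum_{t=1}^n(y_t-y_t^*)^2=\sigma^2 .
\]
\end{thm}

No causal controller has a smaller limiting cost than $\sigma^2$, even if it knows $\theta$.

\subsection{Times at which the estimated gain is small}

Call $n$ \emph{critical} if $|\hb_n|<|b|/2$, and put $\ell_n=\log(n+2+R_n)$. Theorem \ref{main} rests on two results. The first shows that the system has behaved well \emph{before} any late critical time.

\begin{thm}\label{past}
Let Assumptions \ref{A1} and \ref{A2} hold, and let the reference be any bounded non-random sequence.
\begin{itemize}
\item[(i)] For each $K\ge1$ there is a non-random $K'$ such that, almost surely, for all large $n$,
\[
x_t^2\le\ell_n^K(1+R_t)\ \text{ for all } t<n\quad\Longrightarrow\quad R_n\le(\log n)^{K'} .
\]
\item[(ii)] There is a non-random $K_1$ such that, almost surely, $R_n\le(\log n)^{K_1}$ for all large critical $n$, and for all large $n$ if there are only finitely many critical times.
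\end{itemize}
\end{thm}

The sum $R_n$ does not contain $x_n$. The second result controls the input applied \emph{at} a critical time.

\begin{thm}\label{present}
Under Assumptions \ref{A1}, \ref{A2} and \ref{A3}(i), there is a non-random $K_2$ such that, almost surely, $|e_t|\le(\log t)^{K_2}$ for all large critical $t$.
\end{thm}

\begin{rem}
The exponent in Theorem \ref{main} depends on the plant, the noise and the maps $S,S_0$. It is not explicit, and we do not know whether it can be taken to be $1$. The truncated regret does satisfy $\sum_{t<n}\min(x_t^2,1)=O(\log n)$. This follows from $\min(x_t^2,1)\le2(1-\gamma_t)x_t^2+2\gamma_t$ and Lemma \ref{energy}.
\end{rem}

\begin{rem}
Our assumptions on the noise and the reference are stronger than those used for the modified algorithm in \cite{GC}, and we treat only scalar plants with unit delay. For a bounded reference outside Assumption \ref{A3}, such as one with very sparse isolated spikes, we prove only what Theorem \ref{past}(ii) gives: $R_n\le(\log n)^{K_1}$ for infinitely many $n$.
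\end{rem}

\section{Examples}\label{ex}

\subsection{Noise laws and references}

Assumption \ref{A2} holds for centred Gaussian, Laplace and logistic laws, for centred finite Gaussian mixtures, and for centred densities bounded above and away from zero on a bounded interval.

Assumption \ref{A3}(i) holds for every bounded sequence which eventually obeys a linear recurrence with constant coefficients. This includes set points, periodic signals and finite sums of sinusoids.

Now let $(y_t^*)$ be bounded, stationary, ergodic and independent of the noise. If $\E(Y_tY_t')$ is singular, then the reference almost surely obeys a linear recurrence. Otherwise Assumption \ref{A3}(ii) holds almost surely by the ergodic theorem. Conditioning on the reference, we see that Theorem \ref{main} applies in both cases.

\subsection{Inconsistency of the gain estimate}

\begin{thm}\label{incons}
Let $(p,q,r)=(0,1,2)$ and $y^*\equiv0$, so that
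\[
y_{t+1}=bu_t+w_{t+1}+c_1w_t+c_2w_{t-1}.
\]
If Assumptions \ref{A1} and \ref{A2} hold and $c_1\ne0$, then $\pr(\hb_n\to b)=0$.
\end{thm}

In this example the information about the gain is only polylogarithmic, and the errors in the residuals $\hw_t$ are not negligible on its scale.

\section{Proofs}\label{pf}

All pathwise statements hold almost surely. We write $\lesssim$ for an inequality up to a finite factor, which may be random but does not depend on the time indices. Exponents are always non-random.

We use the following standard facts; see \cite[Lemmas 1 and 2]{LW82}.
\begin{itemize}
\item[(M1)] Let $(U_{t+1})$ be martingale differences with bounded conditional variances, and let $(g_t)$ be adapted. Then $\sum_{t<n}g_tU_{t+1}$ converges on $\{\sum g_t^2<\infty\}$, and is $o(\sum_{t<n}g_t^2)$ on the complement.
\item[(M2)] For bounded non-random vectors $Y_t$, we have $|v'\sum_{t<n}Y_tw_{t+1}|^2\lesssim\{|v|^2+\sum_{t<n}(v'Y_t)^2\}\log n$, uniformly in $v$ and $n\ge2$.
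\end{itemize}

\subsection{Basic estimates}

Put $D_n=1+\max_{t\le n}w_t^2$. By the Borel--Cantelli lemma there is $K_0$ with $D_n\le(\log n)^{K_0}$ for all large $n$. Let $\ep_t=\hw_t-w_t$. From \eqref{els} and \eqref{ce},
\begin{equation}\label{eps}
\hw_{t+1}=(1-\gamma_t)(x_t+w_{t+1}),\qquad \ep_{t+1}=(1-\gamma_t)x_t-\gamma_tw_{t+1}.
\end{equation}
In \eqref{plant} we may substitute $y_{t+1}=y^*_{t+1}+x_t+w_{t+1}$ and invert $B(\lag)$, which has a summable causal inverse. Together with \eqref{eps} and the definition of $x_t$, this gives
\begin{equation}\label{size}
|\psi_t|^2\lesssim D_t+R_t,\qquad|\varphi_t|^2\lesssim D_t+R_{t+1},\qquad x_t^2\lesssim D_t+|\varphi_t|^2 .
\end{equation}
Let $V_n=|\hth_n-\theta|^2_{\Gamma_n}$ and $\alpha_t=(1-\gamma_t)x_t^2$.

\begin{lem}\label{energy}
We have $V_n+\sum_{t<n}(\alpha_t+\gamma_t+\ep_{t+1}^2)\lesssim\ell_n$.
\end{lem}

\begin{proof}
By \eqref{gam} and \eqref{size}, $\sum_{t<n}\gamma_t\lesssim\ell_n$. Applying (M1) to $w_{t+1}^2-\sigma^2$ gives $\sum_{t<n}\gamma_tw_{t+1}^2\lesssim\ell_n$.

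Put $\zeta_t=\sum_{i=1}^rc_i\ep_{t+1-i}$, so that $y_{t+1}-\theta'\varphi_t=w_{t+1}-\zeta_t$. Taking $\vartheta=\theta$ in \eqref{square},
\[
V_n+\sum_{t<n}\alpha_t=V_0+\sum_{t<n}\gamma_tw_{t+1}^2+\sum_{t<n}\zeta_t^2-2\sum_{t<n}\{(1-\gamma_t)x_t+\zeta_t\}w_{t+1}.
\]
By \eqref{eps} and convexity, $\ep_{t+1}^2\le\alpha_t+\gamma_tw_{t+1}^2$. With $\varrho=\max_{|z|=1}|C(z)-1|<1$, Parseval's identity therefore gives
\[
\sum_{t<n}\zeta_t^2\le\varrho^2\sum_{t<n}\alpha_t+O(\ell_n).
\]
By (M1), the martingale term is $o(\sum_{t<n}\alpha_t)+O(\ell_n)$. The claim follows.
\end{proof}

Since $\Gamma_t\ge\Gamma_0$, the lemma and \eqref{schur} yield
\begin{equation}\label{bounds}
|\hth_t|^2\lesssim\ell_t,\qquad |k_t|^2\lesssim J_t,\qquad \|\Pi_t\|\lesssim1,\qquad
J_n\le\frac{4V_n}{b^2}\lesssim\ell_n\ \text{ for critical } n .
\end{equation}

\subsection{Proof of Theorem \ref{past}}

(i) Fix a large $n$ satisfying the hypothesis. For $t\le n$ put
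\[
\eta=\ell_n^{-2},\qquad Z_t=\ell_n^{K_0+4}+R_t,\qquad G_t=\Gamma_t^{-1}+\eta^2I_d .
\]
Then $\eta^2Z_t\ge1$, and $|\varphi_t|^2\lesssim Z_{t+1}$ for $t<n$. Call $t<n$ \emph{exceptional} if $\varphi_t'\Gamma_t^{-1}\varphi_t>\eta Z_{t+1}$. At such a time,
\[
\varphi_t'G_{t+1}\varphi_t=\gamma_t+\eta^2|\varphi_t|^2\lesssim\eta^2Z_{t+1}\le\eta\,\varphi_t'G_t\varphi_t .
\]
Because $G_{t+1}\le G_t$, all eigenvalues of $G_t^{-1/2}G_{t+1}G_t^{-1/2}$ are at most $1$. The last display shows that one of them is $O(\eta)$. Hence $\det G_{t+1}\lesssim\eta\det G_t$ at exceptional times. Since $\det G_0\lesssim1$ and $\det G_n\ge\eta^{2d}$, there are at most $2d$ exceptional times when $n$ is large.

At an exceptional time, the hypothesis gives $Z_{t+1}\le2\ell_n^KZ_t$. At any other time, \eqref{gam} gives $x_t^2\le2\eta\alpha_tZ_{t+1}$, that is, $(1-2\eta\alpha_t)Z_{t+1}\le Z_t$. By Lemma \ref{energy}, $\sum_{t<n}2\eta\alpha_t\le1/2$ for large $n$, so the product of the factors $1-2\eta\alpha_t$ is at least $1/2$. Therefore
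\[
R_n\le Z_n\le2\,\ell_n^{K_0+4}(2\ell_n^K)^{2d}.
\]
Recalling $\ell_n=\log(n+2+R_n)$, we first obtain $R_n\le n$ for large $n$, and then the claim with $K'=K_0+5+2dK$.

(ii) Let $n$ be critical, and put $v=(1,-k_n')'$. By \eqref{schur}, $(v'\varphi_t)^2\le|v|^2_{\Gamma_n}=J_n$ for $t<n$. Since $u_t=v'\varphi_t+k_n'\psi_t$, \eqref{bounds} gives
\begin{equation}\label{ubound}
u_t^2\lesssim\ell_n(1+|\psi_t|^2)
\end{equation}
for all $t<n$. Whether or not $n$ is critical, \eqref{ubound} also holds at each non-critical $t<n$, by \eqref{ce} and $|\hth_t|^2\lesssim\ell_t$.

For large $n$, \eqref{ubound} and \eqref{size} imply $x_t^2\le\ell_n^{K_0+2}(1+R_t)$. Any fixed finite set of times satisfies this inequality too, once $n$ is large. Both assertions now follow from (i). \qed

\subsection{Two lemmas on rational functions}

The inequality of Brudnyi and Ganzburg \cite{BG} states the following. If $P$ is a real polynomial of degree at most $m$, $Q\subset\R^N$ is a cube, and $E\subset Q$ has positive measure, then
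\begin{equation}\label{remez}
\sup_Q|P|\le\Big(\frac{4N\,\Leb(Q)}{\Leb(E)}\Big)^m\sup_E|P| .
\end{equation}
In particular, for $P\ne0$, $m\ge1$ and $\delta>0$,
\begin{equation}\label{sub}
\Leb\big(Q\cap\{|P|\le\delta^m\sup\nolimits_Q|P|\}\big)\le4N\delta\,\Leb(Q).
\end{equation}

\begin{lem}\label{relative}
Let $F=P_1/P_2$, where $P_1$ and $P_2\ne0$ have degree at most $m\ge1$. Let $\tau>0$, and suppose that $E=Q\cap\{|F|>\tau\}$ has measure at most $\Leb(Q)/2$. Then, for $\lambda\ge1$,
\[
\Leb(Q\cap\{|F|>\lambda\tau\})\le2^{N+6}N^2\lambda^{-1/m}\,\Leb(E).
\]
\end{lem}

\begin{proof}
Suppose that $|F|\le\tau$ on at least half of a cube $Q'$. By \eqref{remez}, $\sup_{Q'}|P_1|\le(8N)^m\tau\sup_{Q'}|P_2|$. Thus on $Q'$ the inequality $|F|>\lambda\tau$ forces $|P_2|\le(8N)^m\lambda^{-1}\sup_{Q'}|P_2|$. By \eqref{sub}, this occurs on a fraction at most $32N^2\lambda^{-1/m}$ of $Q'$.

Let $(Q_i)$ be the maximal dyadic subcubes of $Q$ in which $E$ has density greater than $1/2$. They are proper subcubes, they cover $E$ up to a null set, and $\sum_i\Leb(Q_i)\le2\Leb(E)$. The first paragraph applies to the dyadic parent of each $Q_i$. Summing over $i$ proves the lemma.
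\end{proof}

For the next lemma, suppose that Assumption \ref{A3}(i) holds, and introduce the state
\[
X_t=(\hth_t,k_t,\Pi_t,J_t,\psi_t,w_t,\dots,w_{t-r+1},\omega_t).
\]
It lies in the set $\mathcal{X}$ of vectors of this form with $\Pi$ positive semidefinite and $J\ge J_0$. Regard $e$ for the moment as a free input, with $u=k'\psi+e$. For large $t$, equations \eqref{plant}, \eqref{els}, \eqref{rec} and the recursion for $\omega$ take the form
\[
X_{t+1}=\Phi(X_t,e_t,w_{t+1}).
\]
The map $\Phi$ does not depend on $t$ and preserves $\mathcal{X}$. It is a polynomial map divided by the polynomial $(1+h)\{J(1+h)+e^2\}/J_0$, which is at least $1$ on $\mathcal{X}$. Also, $z_t$ is a fixed polynomial in $X_t$.

Fix an initial state $X\in\mathcal{X}$ with $\hb\ne0$, and noise values $w=(w_1,\dots,w_N)$. Until the end of this subsection, $\hb_j,z_j,e_j$, $0\le j\le N$, refer to the trajectory started at $X$ under the feedback $e=-z/\hb$. By the observation after \eqref{loop}, it is defined for Lebesgue-almost every $w$. Each $e_j$ is a rational function of $w$, whose degree is bounded independently of $X$.

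\begin{lem}\label{window}
There are $N\ge1$ and $K_3\ge1$ with the following property. Let $H\ge2$, $0<\delta<1$ and $|X|\le H$, and let $Q\subset[-H,H]^N$ be a cube of side at least $1/H$. Then
\[
\Leb\Big\{w\in Q:\ \max_{j<N}|e_j|\le H,\ |e_N|>(H/\delta)^{K_3}\Big\}\le8N\delta\,\Leb(Q).
\]
\end{lem}

\begin{proof}
Exponents denoted by $O(1)$ depend only on $\Phi$, the polynomial $z$, and $N$.

\emph{Step 1: choice of $N$.} Let $z_j^0$ be the value of $z$ after $j$ iterations of $\Phi$ with input $e=0$. By induction, $z_j^0=P_j/\Delta_j$, where $P_j$ and $\Delta_j$ are polynomials in $(X,w_1,\dots,w_j)$ and $\Delta_j\ge1$ for $X\in\mathcal{X}$. Expand $P_j=\sum_\nu P_{j,\nu}(X)w^\nu$.

Let $\mathcal{I}_j$ be the ideal generated by all $P_{i,\nu}$ with $i\le j$, in the ring of real polynomials in $X$. These ideals increase with $j$. By Hilbert's basis theorem there is $N\ge1$ with $\mathcal{I}_N=\mathcal{I}_{N-1}$. Each $P_{N,\nu}$ is then a combination, with polynomial multipliers, of the $P_{j,\nu'}$ with $j<N$. Putting $M(X)=\max_{j<N,\,\nu}|P_{j,\nu}(X)|$, we get
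\begin{equation}\label{up}
|z_N^0|\le H^{O(1)}M(X)\qquad\text{on } Q .
\end{equation}

Let $m\ge1$ bound the degrees of $P_0,\dots,P_{N-1}$. Rescaling $Q$ to the unit cube and using equivalence of norms gives $M(X)\le H^{O(1)}\max_{j<N}\sup_Q|P_j|$. We also have $\Delta_j\le H^{O(1)}$ on $Q$. Apply \eqref{sub} to the $P_j$ with the largest supremum. Outside a fraction $4N\delta$ of $Q$,
\begin{equation}\label{low}
M(X)\le\delta^{-m}H^{O(1)}\max_{j<N}|z_j^0| ;
\end{equation}
this is trivial if $M(X)=0$.

\emph{Step 2: the gain is not much smaller than the recent inputs.} Fix $j<N$ and $w_1,\dots,w_j$ such that $\max_{i\le j}|e_i|\le H$. The state at step $j$ is then bounded by $H^{O(1)}$. By \eqref{loop},
\[
\hb_{j+1}=\hb_j+s(x+w_{j+1}),\qquad |x|\le H^{O(1)},\qquad |e_j|\le H^{O(1)}|s|,
\]
where $s$ and $x$ do not depend on $w_{j+1}$. Let $\beta$ be the supremum of $|\hb_{j+1}|$ as $w_{j+1}$ ranges over the corresponding side of $Q$. Then $|s|\le2H\beta$ and $|\hb_j|\le\beta+H^{O(1)}|s|$. Consequently $|\hb_j|+|e_j|\le H^{O(1)}\beta$.

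By \eqref{sub} in dimension and degree one, $|\hb_{j+1}|>\delta\beta$ outside a fraction $4\delta$ of that side. We use Fubini's theorem and iterate over $j$. On the set $\{\max_{j<N}|e_j|\le H\}$, outside a fraction $4N\delta$ of $Q$,
\begin{equation}\label{gain}
\mu:=\max_{j<N}(|\hb_j|+|e_j|)\le\delta^{-N}H^{O(1)}|\hb_N| .
\end{equation}

\emph{Step 3: comparison with the zero input.} Suppose that $\max_{j<N}|e_j|\le H$ and that \eqref{low} and \eqref{gain} hold. Join the input sequence $(e_0,\dots,e_{N-1})$ to zero by a line segment, keeping $X$ and $w$ fixed. Along the segment all states belong to $\mathcal{X}$. The denominator of $\Phi$ is at least $1$ there, so the states and the derivatives of $\Phi$ are bounded by $H^{O(1)}$. The mean value theorem gives
\[
|z_j-z_j^0|\le H^{O(1)}\mu\qquad(j\le N).
\]
For $j<N$ we also have $|z_j|=|\hb_je_j|\le H\mu$, and hence $|z_j^0|\le H^{O(1)}\mu$. Now \eqref{up} and \eqref{low} give $|z_N|\le\delta^{-m}H^{O(1)}\mu$. By \eqref{gain},
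\[
|e_N|=|z_N|/|\hb_N|\le\delta^{-m-N}H^{O(1)},
\]
which proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{present}}

Let $N$ be as in Lemma \ref{window}, and let $m\ge1$ bound the degrees of the numerator and denominator of $e_N$. For large $T=2^i$, put $H=(\log T)^{K_4}$ and $I_T=I\cap[-(\log2T)^{K_0},(\log2T)^{K_0}]$. We choose $K_4$ so large that the following two properties hold.

First, $I_T\subset[-H,H]$, and $I_T$ can be divided into intervals of a common length in $[1/H,2/H]$, on each of which $f$ varies by a factor of at most $K_f$. This is possible by Assumption \ref{A2}. Taking products divides $I_T^N$ into cubes.

Second, almost surely, for large $T$ and every critical $t\in[T,2T)$, the time $s=t-N$ satisfies
\begin{equation}\label{crit}
|X_s|\le H,\qquad(w_{s+1},\dots,w_{s+N})\in I_T^N,\qquad\max_{j<N}|e_{s+j}|\le H .
\end{equation}
Indeed, Theorem \ref{past}(ii) gives $R_t\le(\log t)^{K_1}$, and \eqref{bounds} then gives $J_t\lesssim\log t$. So \eqref{crit} follows from \eqref{size}, \eqref{bounds} and $e_{s+j}^2\le J_t(1+h_{s+j})$.

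For $T-N\le s<2T-N$, let $\mathcal{G}_s$ be the event defined by the first two conditions in \eqref{crit}. On $\mathcal{G}_s\cap\{J_{s+N+1}\le H\}$ we have $e_{s+j}^2\le H(1+h_{s+j})$ for $j\le N$. Induction on $j$, using the form of $\Phi$, shows that on this event
\[
\max_{j\le N}|e_{s+j}|\le H_1:=H^{K_5}
\]
for a fixed $K_5\ge1$. Put $H_2=\{H_1(\log T)^2\}^{K_3+m}$, and define
\begin{align*}
\mathcal{A}_s&=\mathcal{G}_s\cap\Big\{\max_{j\le N}|e_{s+j}|>H_1\Big\},\\
\mathcal{B}_s&=\mathcal{G}_s\cap\Big\{\max_{j<N}|e_{s+j}|\le H_1,\ |e_{s+N}|>H_2\Big\}.
\end{align*}
On $\mathcal{A}_s$ we have $J_s\le H<J_{s+N+1}$. Since $J$ is non-decreasing, at most $N+1$ of the events $\mathcal{A}_s$ can occur. Hence
\begin{equation}\label{once}
\sum_s\pr(\mathcal{A}_s)\le N+1 .
\end{equation}

Condition on $\F_s$ with $|X_s|\le H$, and regard $\mathcal{A}_s$ and $\mathcal{B}_s$ as subsets of $I_T^N$. We claim that each cube $Q$ of the partition satisfies
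\begin{equation}\label{compare}
\Leb(\mathcal{B}_s\cap Q)\le c\,(\log T)^{-2}\,\Leb(\mathcal{A}_s\cap Q),
\end{equation}
where $c$ depends only on $N$. If $\mathcal{A}_s$ occupies at least half of $Q$, this follows from Lemma \ref{window} with $H_1$ in place of $H$ and $\delta=(\log T)^{-2}$. Otherwise $|e_{s+N}|>H_1$ on at most half of $Q$. We then apply Lemma \ref{relative} with $\tau=H_1$ and $\lambda=H_2/H_1\ge(\log T)^{2m}$.

The vector $(w_{s+1},\dots,w_{s+N})$ is independent of $\F_s$, and its density varies by a factor of at most $K_f^N$ on each cube. Thus \eqref{compare} and \eqref{once} give
\[
\sum_s\pr(\mathcal{B}_s)\le cK_f^N(N+1)(\log T)^{-2}.
\]
This is summable over $T=2^i$, so almost surely no $\mathcal{B}_s$ occurs for large $T$. By \eqref{crit}, every critical $t\in[T,2T)$ then satisfies $|e_t|\le H_2$. Since $H_2$ is a fixed power of $\log T$, the proof is complete. \qed

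\subsection{Proof of Theorem \ref{main}}

Suppose first that Assumption \ref{A3}(i) holds. At a large critical time we have $u_t=e_t+k_t'\psi_t$. Theorems \ref{past}(ii) and \ref{present}, with \eqref{size} and \eqref{bounds}, show that $x_t^2$ is bounded by a fixed power of $\log t$. At non-critical times \eqref{ubound} applies. Hence the hypothesis of Theorem \ref{past}(i) holds, with a fixed exponent, for all large $n$. This proves the regret bound.

Under Assumption \ref{A3}(ii), it suffices by Theorem \ref{past}(ii) to show that there are finitely many critical times. Let $n$ be large and critical, put $v=(1,-k_n')'$, and write
\[
v'\varphi_t=F_1(\lag)u_t+F_2(\lag)y_t+F_3(\lag)\hw_t,\qquad F_1(0)=1 .
\]
The coefficients of these polynomials are $O(\sqrt{\log n})$, and $\sum_{t<n}(v'\varphi_t)^2\le J_n\lesssim\log n$. Put $P=F_1A+zBF_2$ and $\tilde P=P-F_1C+zBF_3$. For $t\ge d$, \eqref{plant} gives
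\[
B(\lag)\,v'\varphi_t=P(\lag)y^*_{t+1}+\tilde P(\lag)w_{t+1}+P(\lag)x_t+(BF_3)(\lag)\ep_t .
\]
By Theorem \ref{past}(ii) and Lemma \ref{energy}, it follows that
\[
\sum_{t=d}^{n-1}\{P(\lag)y^*_{t+1}+\tilde P(\lag)w_{t+1}\}^2\le(\log n)^{O(1)} .
\]
Let $U=\sum_{t=d}^{n-1}\{P(\lag)y^*_{t+1}\}^2$. Applying (M2) at each of the finitely many lags, the cross term in the last display is $O((U+\log n)^{1/2}\log n)$. Hence $U\le(\log n)^{O(1)}$. Since $P(0)=1$ and $\deg P<p+q$, this contradicts Assumption \ref{A3}(ii) for large $n$.

Finally,
\[
\sum_{t=1}^n(y_t-y_t^*)^2=\sum_{t=1}^nw_t^2+2\sum_{t<n}x_tw_{t+1}+R_n=\sigma^2n+o(n)
\]
by the law of large numbers and (M1). Thus $\sum_{t\le n}y_t^2=O(n)$, and inverting $B(\lag)$ in \eqref{plant} gives $\sum_{t\le n}u_t^2=O(n)$. \qed

\subsection{Proof of Theorem \ref{incons}}

We work on the event $\{\hb_t\to b\}$ and derive two incompatible estimates for $J_n$. Write $U_t\prec a_t$ if $|U_t|\lesssim a_t(\log t)^K$ for some $K$ and all large $t$, and write $O_\prec(a_t)$ for such a term. Here $\psi_t=(\hw_t,\hw_{t-1})'$. Put
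\[
W_t=(w_t,w_{t-1})',\qquad\xi_t=\theta'\varphi_t=x_t+c_1\ep_t+c_2\ep_{t-1},\qquad\nu_t=(c_1,c_2)'+bk_t .
\]

\emph{Step 1: orders of magnitude.} By Theorem \ref{main} and Lemma \ref{energy}, $\sum_{s<t}(x_s^2+\ep_s^2+\xi_s^2)\prec1$. The normal equations show that
\[
\Pi_t^{-1}m_t-\sum_{s<t}\psi_sy_{s+1}\qquad\text{and}\qquad\Pi_t^{-1}\nu_t-\sum_{s<t}\psi_s\xi_s
\]
do not depend on $t$. The law of the iterated logarithm and the Cauchy--Schwarz inequality therefore give
\[
\Pi_t^{-1}=\sigma^2tI_2+O_\prec(t^{1/2}),\qquad |m_t|+|\nu_t|\prec t^{-1/2}.
\]
Since $e_t=-m_t'\psi_t/\hb_t$ and $\xi_t=be_t+\nu_t'\psi_t$, we have $|e_t|+|\xi_t|\prec t^{-1/2}$. Also $\gamma_t\le h_t+e_t^2/J_t\prec t^{-1}$. By \eqref{eps},
\begin{equation}\label{Cx}
C(\lag)x_t=\xi_t+O_\prec(t^{-1}).
\end{equation}
By the maximum principle, $C$ has no zero in the closed unit disc. Hence $|x_t|+|\ep_t|\prec t^{-1/2}$. Lemma \ref{energy} now gives $\sum_{t<n}\xi_t^2\lesssim\log n$.

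\emph{Step 2: upper bound.} We have $J_0\le J_n\le|\theta|^2_{\Gamma_n}/b^2\lesssim\log n$. The Schwarz type penalty therefore has the two-rate expansion
\[
\log\det\Gamma_n=\log\det\Pi_n^{-1}+\log J_n=2\log n+O(\log\log n).
\]
Take $\vartheta=0$ in \eqref{square}, and use $\sum\gamma_t^2<\infty$, \eqref{gam} and (M1). This gives
\[
\hb_n^2J_n\le|\hth_n|^2_{\Gamma_n}=\sum_{t<n}\gamma_ty_{t+1}^2+O(1)=\sigma^2\log\det\Gamma_n+O(1).
\]
Thus
\begin{equation}\label{Jup}
\limsup_{n\to\infty}b^2J_n/\log n\le2\sigma^2 .
\end{equation}

\emph{Step 3: averaging.} Put $g_t=\nu_t-m_t$ and $\rho_t=(b-\hb_t)e_t$. The equations in Step 1 give
\begin{equation}\label{grec}
\xi_t=g_t'\psi_t+\rho_t,\qquad g_{t+1}-g_t=\Pi_{t+1}\psi_t(\rho_t-x_t-w_{t+1}).
\end{equation}
The increments of $g_t$ and $m_t$ are $O_\prec(t^{-1})$. Since $\sum_{t<n}e_t^2\lesssim J_n$, we have $\sum_{t<n}\rho_t^2=o(\log n)$.

We use the following averaging fact. Let $a_t$ and $U_t$ be adapted, with
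\[
a_t\prec t^{-1},\quad a_{t+1}-a_t\prec t^{-3/2},\quad U_t\prec1,\quad \E(U_t|\F_{t-3})=0,\quad\E(U_t^2|\F_{t-3})\prec1 .
\]
Then $\sum a_tU_t$ converges. Indeed, replacing $a_t$ by $a_{t-3}$ causes a summable error. Each residue class of $t$ modulo $3$ then gives a martingale with summable conditional variances.

Apply this to the entries of $g_tg_t'$ and $m_tm_t'$. With $\Sigma_n=\sum_{t<n}g_tg_t'$, we obtain
\[
\sum_{t<n}(g_t'\psi_t)^2=\sigma^2\operatorname{tr}\Sigma_n+O(1),\qquad
\sum_{t<n}(m_t'\psi_t)^2=\sigma^2\sum_{t<n}|m_t|^2+O(1).
\]
Both left-hand sides are $O(\log n)$, by \eqref{grec} and $m_t'\psi_t=-\hb_te_t$. Consequently $n(|g_n|^2+|m_n|^2)$ is bounded along some subsequence $\mathcal{N}$. The same averaging gives $\sum_{t<n}|g_t|^2|W_t|^2\lesssim\log n$.

Let $\tilde W=C(\lag)^{-1}W$ and $\tilde\rho=C(\lag)^{-1}\rho$, with zero initial conditions. By \eqref{Cx}, \eqref{grec} and the exponential decay of the coefficients of $1/C$,
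\[
x_t=g_t'\tilde W_t+\tilde\rho_t+O_\prec(t^{-1}),\qquad\sum_{t<n}\tilde\rho_t^2=o(\log n).
\]
For large $t$ we also have
\[
\E(W_t\tilde W_t'|\F_{t-3})=\sigma^2\Xi,\qquad \Xi=\begin{pmatrix}1&0\\-c_1&1\end{pmatrix},\qquad
(t+1)\Pi_{t+1}\psi_t=\sigma^{-2}W_t+O_\prec(t^{-1/2}).
\]
Write $\Delta g_t=g_{t+1}-g_t$. Averaging, (M1) and the Cauchy--Schwarz inequality now yield
\[
\sum_{t<n}(t+1)\Delta g_t\,g_t'=-\Xi\Sigma_n+o(\log n),\qquad
\sum_{t<n}(t+1)\Delta g_t\,\Delta g_t'=I_2\log n+O(1).
\]
Summing the increments of $t\,g_tg_t'$, we get
\[
n\,g_ng_n'=\Sigma_n-\Xi\Sigma_n-\Sigma_n\Xi'+I_2\log n+o(\log n).
\]
The left-hand side is bounded along $\mathcal{N}$. Solving successively for the entries $(1,1)$, $(1,2)$ and $(2,2)$ gives
\[
\frac{\Sigma_n}{\log n}\to\begin{pmatrix}1&c_1\\c_1&1+2c_1^2\end{pmatrix}\qquad\text{along }\mathcal{N}.
\]

\emph{Step 4: contradiction.} By \eqref{schur} and \eqref{grec},
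\[
b^2J_n+|\nu_n|^2_{\Pi_n^{-1}}=|\theta|^2_{\Gamma_n}=\sum_{t<n}\xi_t^2+O(1)=\sigma^2\operatorname{tr}\Sigma_n+o(\log n).
\]
Since $\nu_n=g_n+m_n$, the second term on the left is bounded along $\mathcal{N}$. Hence $b^2J_n/\log n\to2\sigma^2(1+c_1^2)$ along $\mathcal{N}$. As $c_1\ne0$, this contradicts \eqref{Jup}. \qed

\end{document}
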